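\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\hatm}{\hat{m}}
\newcommand{\hatl}{\hat{\lambda}}
\newcommand{\Data}{X_{1:n}}
\newcommand{\ptn}{p_\theta^{(n)}}
\newcommand{\pto}{p_{\theta_0}^{(n)}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\as}{\mathrm{a.s.}\,[P_0^\infty]}

\begin{document}

\begin{center}
{\bf \Large Bayes and empirical Bayes merge: a proof by one inequality}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
When a prior hyperparameter is chosen by maximizing the marginal likelihood, one would like to know which Bayesian analysis the resulting posterior imitates. Petrone, Rousseau and Scricciolo gave the answer for families of prior densities that are bounded at the true parameter: the target is the \emph{oracle} prior, the one with the largest density there. Their theorem has three almost sure conclusions, which concern the marginal likelihood, the estimated hyperparameter and the posterior distribution. We give a short, self-contained proof in which all three are read off a single one-sided inequality. The argument also shows that the posteriors merge in total variation whether or not the estimated hyperparameter converges, so that one assumption of the theorem can be dropped for this conclusion.
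\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

A Bayesian analysis often starts from a family of prior densities $\pi(\theta|\lambda)$ in which the hyperparameter $\lambda$ is hard to elicit. The \emph{empirical Bayes} (EB) remedy is to use the value $\hatl_n$ that maximizes the marginal likelihood of the sample. The data then enter twice, and the outcome is no longer a conditional distribution. It is natural to ask whether, as the sample grows, it at least \emph{merges strongly} with a genuine posterior, meaning that the total variation distance between the two vanishes almost surely.

The main result of \citet{PRS}, Theorem~3.1 there, says that it does, provided $\sup_\lambda\pi(\theta_0|\lambda)$ is finite at the true value $\theta_0$ and some regularity conditions hold. If $\lambda_0$ attains this supremum, then the maximized marginal likelihood is equivalent to the one at $\lambda_0$, the estimator $\hatl_n$ approaches the set of such oracle values, and the EB posterior merges strongly with the posterior under $\lambda_0$. Later work has enlarged the picture. \citet{RS} and \citet{ZG} obtain contraction rates for EB posteriors in nonparametric problems. \citet{RRP}, working under other conditions, prove convergence in probability of $\hatl_n$ for unbounded prior densities and growing dimension, and study merging of higher order. These results answer further questions, and we know of no shorter derivation of the almost sure theorem than the original one.

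That proof has three stages. The first bounds the marginal likelihood over all $\lambda$, and the second repeats the computation for $\lambda$ away from the oracle set. The third combines these two conclusions with consistency of the EB posterior, which is a separate proposition. It replaces one normalizing constant by the other, splits a neighborhood of $\theta_0$ according to the sign of $\pi(\theta|\hatl_n)-\pi(\theta|\lambda_0)$, and estimates the two pieces in turn. (Numbering and comparisons refer to the 2012 preprint. We have not examined the proofs in the journal version or in the supplement to \citealp{RRP}.)

In this note, the three stages are replaced by one inequality. The point is to bound the integral of the likelihood over an \emph{arbitrary} set $B$, rather than over the whole parameter space. Since $\hatl_n$ is a maximizer, normalization can only improve this bound, and an upper bound valid for every $B$ already controls the total variation distance. No consistency theorem, exchange of normalizing constants or sign-by-sign estimate is needed.

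The ingredients have a history. That the oracle prior nearly dominates the whole family around $\theta_0$ is the observation of \citet{PRS}, and we treat the likelihood away from $\theta_0$ as they do. The lower bound on the marginal likelihood is the argument of \citet{Schwartz} and \citet{Barron}. Comparing posteriors through local, two-sided bounds on a ratio of priors goes back to the stable estimation of \citet{ELS}; see also Theorem~1.3.1 of \citet{GR} and \citet{SR}. The one-sided formula for the $L_1$-distance is that of \citet{Scheffe}, and it is implicit in the third stage above. Our contribution is to put these ideas in a form that yields the entire theorem at once. Whatever is needed from them is proved below.

\subsection{General context and notation}\label{subsec:nota}

The sample $\Data=(X_1,\ldots,X_n)$ has density $\ptn$, jointly measurable in the data and in $\theta\in\Theta\subseteq\R^k$. The observations may be dependent and need not be identically distributed. We write $P_0^\infty$ for the law of the whole sequence under $\theta_0$ and
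\[
R_n(\theta):=\frac{\ptn(\Data)}{\pto(\Data)}
\]
for the likelihood ratio. The letter $d$ stands for a semi-metric, on parameters or on hyperparameters. Continuity at $\theta_0$ refers to $d$, and $U_\epsilon:=\{\theta:\,d(\theta,\theta_0)<\epsilon\}$. The Kullback-Leibler neighborhood $B_{\mathrm{KL}}(\theta_0;\eta)$ is the set of $\theta$ for which $\mathrm{KL}_\infty(\theta_0;\theta)<\eta$, where $\mathrm{KL}_\infty(\theta_0;\theta)$ is the $P_0^\infty$-almost sure limit of $-n^{-1}\log R_n(\theta)$. Suprema over empty sets are $0$.

For $\lambda\in\Lambda\subseteq\R^\ell$, the prior probability $\Pi(\cdot|\lambda)$ has density $\pi(\cdot|\lambda)$ with respect to a fixed measure $\nu$. The marginal likelihood and the posterior are
\[
m(\Data|\lambda):=\int_\Theta\ptn(\Data)\dd\Pi(\theta|\lambda),\qquad
\Pi(B|\lambda,\Data):=\frac{\int_B\ptn(\Data)\dd\Pi(\theta|\lambda)}{m(\Data|\lambda)},
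\]
and $\pi(\cdot|\lambda,\Data)$ is the posterior density. As in \citet{PRS}, it is a standing assumption that, almost surely for all large $n$, the marginal likelihood has a maximizer $\hatl_n$ and $\hatm(\Data):=m(\Data|\hatl_n)$ is finite. The EB posterior is $\Pi(\cdot|\hatl_n,\Data)$.

Section~\ref{sec:comparison} gives the inequality and shows that its remainder vanishes. Section~\ref{sec:merging} deduces the theorem and illustrates it with an example, and Section~\ref{sec:final} concludes. The Appendix checks that nothing changes if $\hatl_n$ is allowed to fall outside $\Lambda$, on its boundary.

\section{One-sided comparison of posterior distributions}\label{sec:comparison}

Fix $\lambda_0\in\Lambda$. We weigh the largest likelihood outside $U_\epsilon$ against the marginal likelihood at $\lambda_0$ by means of
\[
r_n(\epsilon):=\frac{\sup_{\theta\in U_\epsilon^c}R_n(\theta)}{\int_\Theta R_n(\theta)\dd\Pi(\theta|\lambda_0)}.
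\]

\subsection{The basic inequality}

The following statement holds for each fixed sample, so $\lambda$ is free to depend on the data.

\begin{prop}\label{prop:key}
Let $m(\Data|\lambda)$ and $m(\Data|\lambda_0)$ be positive and finite, and let $c\geq0$. If $\Pi(\cdot|\lambda)\leq c\,\Pi(\cdot|\lambda_0)$ on the Borel subsets of $U_\epsilon$, then, for every Borel set $B\subseteq\Theta$,
\begin{equation}\label{eq:key}
\frac{m(\Data|\lambda)}{m(\Data|\lambda_0)}\,\Pi(B|\lambda,\Data)\leq c\,\Pi(B|\lambda_0,\Data)+r_n(\epsilon).
\end{equation}
\end{prop}

\begin{proof}
Using the hypothesis on $B\cap U_\epsilon$, and $\Pi(B\cap U_\epsilon^c|\lambda)\leq1$ on the rest of $B$,
\[
\int_B R_n(\theta)\dd\Pi(\theta|\lambda)\leq c\int_B R_n(\theta)\dd\Pi(\theta|\lambda_0)+\sup_{\theta\in U_\epsilon^c}R_n(\theta).
\]
Divide by $\int_\Theta R_n(\theta)\dd\Pi(\theta|\lambda_0)$.
\end{proof}

\subsection{The remainder}

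The only assumption on the model is the one made by \citet{PRS}. Here $P_0^*$ is outer probability.
\begin{itemize}
\item[$(\mathbf{A1})$] There are $c_1,c_2>0$ such that each $\epsilon>0$ satisfies, for some $t>0$ and all $n$,
\[
P_0^*\Big(\sup_{\theta\in U_\epsilon^c}R_n(\theta)\geq e^{-c_1n\epsilon^2}\Big)\leq c_2(n\epsilon^2)^{-(1+t)}.
\]
\end{itemize}

\begin{prop}\label{prop:rem}
Assume $(\mathbf{A1})$ and $\Pi(B_{\mathrm{KL}}(\theta_0;\eta)|\lambda_0)>0$ for all $\eta>0$. Then, $P_0^\infty$-almost surely, $m(\Data|\lambda_0)>0$ for large $n$ and $r_n(\epsilon)\to0$ for all $\epsilon>0$.
\end{prop}

\begin{proof}
As $r_n(\epsilon)$ is monotone in $\epsilon$, it is enough to treat one $\epsilon$ at a time. Put $\eta:=c_1\epsilon^2$. By $(\mathbf{A1})$ and the Borel-Cantelli lemma, almost surely $e^{n\eta}\sup_{U_\epsilon^c}R_n<1$ for large $n$. For each $\theta\in B_{\mathrm{KL}}(\theta_0;\eta)$, almost surely $e^{n\eta}R_n(\theta)\to\infty$. By Fubini's theorem, almost surely this divergence holds on a set of $\theta$ with positive $\Pi(\cdot|\lambda_0)$-probability. Fatou's lemma then gives $e^{n\eta}\int_\Theta R_n(\theta)\dd\Pi(\theta|\lambda_0)\to\infty$, and both claims follow.
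\end{proof}

\section{Strong merging and convergence to the oracle set}\label{sec:merging}

Informally, the mechanism is as follows. Near $\theta_0$, no prior in the family puts appreciably more mass than the oracle prior on any set. To reach a marginal likelihood as large as the oracle's, a prior therefore cannot put appreciably less mass on any set that matters to the oracle posterior. So the two posteriors are close.

\subsection{Non-degenerate case}

Let
\[
g(\theta):=\sup_{\lambda\in\Lambda}\pi(\theta|\lambda),\qquad
\Lambda_0:=\{\lambda\in\Lambda:\,\pi(\theta_0|\lambda)=g(\theta_0)\},
\]
and $d(\lambda,\Lambda_0):=\inf_{\lambda'\in\Lambda_0}d(\lambda,\lambda')$. Let $\tilde\Lambda_0$ consist of those $\lambda_0\in\Lambda_0$ such that $\pi(\cdot|\lambda_0)$ is continuous at $\theta_0$ and $\Pi(U_\epsilon\cap B_{\mathrm{KL}}(\theta_0;\eta)|\lambda_0)>0$ for all $\epsilon,\eta>0$.

\begin{thm}\label{th:main}
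Let $g(\theta_0)<\infty$, let $(\mathbf{A1})$ hold, and suppose that
\begin{itemize}
\item[$(i)$] $g$ is positive and continuous at $\theta_0$,
\item[$(ii)$] $\tilde\Lambda_0\neq\emptyset$.
\end{itemize}
Then every $\lambda_0\in\tilde\Lambda_0$ satisfies
\begin{align}
\hatm(\Data)/m(\Data|\lambda_0)&\to1\qquad\as,\label{eq:ratio}\\
\|\pi(\cdot|\hatl_n,\Data)-\pi(\cdot|\lambda_0,\Data)\|_1&\to0\qquad\as.\label{eq:merge}
\end{align}
Suppose, moreover, that
\begin{itemize}
\item[$(iii)$] to each $\delta>0$ there correspond $\epsilon,\eta>0$ with
\[
\sup_{\theta\in U_\epsilon}\ \sup_{\lambda\in\Lambda:\,d(\lambda,\Lambda_0)>\delta}\frac{\pi(\theta|\lambda)}{g(\theta)}\leq1-\eta.
\]
\end{itemize}
Then
\begin{equation}\label{eq:oracle}
d(\hatl_n,\Lambda_0)\to0\qquad\as.
\end{equation}
\end{thm}

\begin{proof}
Fix $\lambda_0\in\tilde\Lambda_0$ and work on the almost sure event of Proposition~\ref{prop:rem}, with $n$ large. The functions $g$ and $\pi(\cdot|\lambda_0)$ are continuous at $\theta_0$ and have the same positive finite value there. Hence
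\[
\kappa(\epsilon):=\sup_{\theta\in U_\epsilon}\frac{g(\theta)}{\pi(\theta|\lambda_0)}\to1\qquad\mbox{as }\epsilon\to0.
\]
Since $\pi(\cdot|\hatl_n)\leq g$, inequality \eqref{eq:key} applies with $\lambda=\hatl_n$ and $c=\kappa(\epsilon)$, for all small $\epsilon$. The ratio on its left side is $\rho_n:=\hatm(\Data)/m(\Data|\lambda_0)\geq1$.

Taking $B=\Theta$ gives
\[
1\leq\rho_n\leq\kappa(\epsilon)+r_n(\epsilon).
\]
Taking $B=\{\theta:\,\pi(\theta|\hatl_n,\Data)>\pi(\theta|\lambda_0,\Data)\}$ and dropping the factor $\rho_n\geq1$ gives
\begin{equation}\label{eq:bound}
\begin{split}
\tfrac12\|\pi(\cdot|\hatl_n,\Data)-\pi(\cdot|\lambda_0,\Data)\|_1
&=\Pi(B|\hatl_n,\Data)-\Pi(B|\lambda_0,\Data)\\
&\leq\kappa(\epsilon)-1+r_n(\epsilon),
\end{split}
\end{equation}
where the equality holds because both densities integrate to $1$. Letting $n\to\infty$ and then $\epsilon\to0$ proves \eqref{eq:ratio} and \eqref{eq:merge}.

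Now fix $\delta>0$, take $\epsilon$ and $\eta<1$ as in $(iii)$, and decrease $\epsilon$ until $c:=(1-\eta)\kappa(\epsilon)<1$. Whenever $d(\hatl_n,\Lambda_0)>\delta$, inequality \eqref{eq:key} applies with this $c$, and $B=\Theta$ gives $1\leq\rho_n\leq c+r_n(\epsilon)$. This is false for large $n$, which proves \eqref{eq:oracle}.
\end{proof}

\begin{rmk}
Theorem~\ref{th:main} contains Theorem~3.1 of \citet{PRS}. The conclusions are the same, and the hypotheses are weaker in two respects. Their condition $(iii)$ also requires that $\tilde\Lambda_0=\Lambda_0$ and that this set lie in the interior of $\Lambda$. Moreover, they impose $(iii)$ for \eqref{eq:merge} as well as for \eqref{eq:oracle}.
\end{rmk}

\begin{rmk}\label{rmk:rate}
The bound \eqref{eq:bound} is not asymptotic, so it also yields rates. Suppose that $\kappa(\epsilon)\leq1+C\epsilon^2$ for small $\epsilon$. This holds if $d$ is Euclidean, $\theta_0$ is an interior point and $g/\pi(\cdot|\lambda_0)$ is $C^2$ near $\theta_0$, because that function has a minimum at $\theta_0$. Suppose also that, for some $a>0$, $m(\Data|\lambda_0)\geq n^{-a}\pto(\Data)$ with probability tending to $1$. For $\epsilon_n^2:=(a+1)(\log n)/(c_1n)$, assumption $(\mathbf{A1})$ gives $r_n(\epsilon_n)\leq1/n$ with probability tending to $1$. By \eqref{eq:bound}, the distance in \eqref{eq:merge} is then $O_p((\log n)/n)$. That EB approximates the oracle posterior faster than the Bernstein-von Mises limit does was shown by \citet{RRP}.
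\end{rmk}

\subsection{Example: Merging without convergence of $\hatl_n$}

Let the $X_i$'s be i.i.d.\ $\mathrm{N}(\theta,1)$, with $\theta_0=0$ and Euclidean distances. Take the priors $\mathrm{N}(\mu(\lambda),1)$, where $\mu(\lambda):=\lambda/(1+\lambda^2)$ and $\lambda\in\R$. Here $\log R_n(\theta)=n(\theta\bar X_n-\theta^2/2)$, so $\sup_{|\theta|\geq\epsilon}R_n(\theta)<e^{-n\epsilon^2/4}$ whenever $|\bar X_n|<\epsilon/4$. Markov's inequality for $\bar X_n^4$ gives $(\mathbf{A1})$ with $t=1$. Furthermore, $\mathrm{KL}_\infty(0;\theta)=\theta^2/2$, the function $g$ is constant on $[-1/2,1/2]$, and $\tilde\Lambda_0=\Lambda_0=\{0\}$. Thus $(i)$ and $(ii)$ hold.

When $0<|\bar X_n|<1/2$, the maximizers of the marginal likelihood are the two roots of $\mu(\lambda)=\bar X_n$. If $\hatl_n$ is the root of larger modulus, then $|\hatl_n|\geq1/(2|\bar X_n|)\to\infty$ almost surely. So $(iii)$ cannot be omitted for \eqref{eq:oracle}, and yet \eqref{eq:merge} holds. Indeed, the two posteriors are Gaussian with variance $1/(n+1)$ and means $\bar X_n$ and $n\bar X_n/(n+1)$. With $\Phi$ the standard Gaussian distribution function, their $L_1$-distance is
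\[
4\,\Phi\Big(\frac{|\bar X_n|}{2\sqrt{n+1}}\Big)-2,
\]
and $n$ times this quantity converges in law to $\sqrt{2/\pi}\,|Z|$, with $Z\sim\mathrm{N}(0,1)$. Since $\kappa(\epsilon)=e^{\epsilon^2/2}$ for $\epsilon\leq1/2$ and $m(\Data|0)\geq(n+1)^{-1/2}\pto(\Data)$, Remark~\ref{rmk:rate} applies. Its rate is therefore sharp up to the logarithm.

\section{Final remarks}\label{sec:final}

The proof uses three facts: the oracle prior dominates the family near $\theta_0$ up to a factor close to $1$, the likelihood away from $\theta_0$ is negligible, and $\hatm(\Data)\geq m(\Data|\lambda_0)$. The last is the only property of $\hatl_n$ that matters, so the theorem holds for any estimator whose marginal likelihood is at least the oracle's.

The first fact is what fails in the degenerate case $g(\theta_0)=\infty$. This case lies outside the theorem and is not treated here. \citet{PRS} show that strong merging can then break down, and \citet{RRP} describe the limit of $\hatl_n$.

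\section{Appendix}

\subsection{Maximizers on the boundary of $\Lambda$}

\citet{PRS} also admit values $\lambda\in\bar\Lambda\setminus\Lambda$, for which $\Pi(\cdot|\lambda)$ is by definition the weak limit of $\Pi(\cdot|\lambda_j)$ as $\lambda_j\to\lambda$ within $\Lambda$. It is understood here that the distances are compatible with these limits, so that $U_\epsilon$ is open and $d(\cdot,\Lambda_0)$ is continuous on $\bar\Lambda$. Theorem~\ref{th:main} remains valid when $\hatl_n$ maximizes the marginal likelihood over this larger family. Since a limit prior may lack a density, the norm in \eqref{eq:merge} is then read as the total variation norm, that is, twice the supremum over Borel sets $B$ of $\Pi(B|\hatl_n,\Data)-\Pi(B|\lambda_0,\Data)$.

Proposition~\ref{prop:key} involves no densities and holds for every $B$, so we need only check that its hypothesis passes to the limit. Suppose that $\Pi(\cdot|\lambda_j)\leq c\,\Pi(\cdot|\lambda_0)$ on $U_\epsilon$ for all large $j$. For a Borel set $A$ and an open set $G$ with $A\subseteq G\subseteq U_\epsilon$, the portmanteau theorem gives
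\[
\Pi(A|\lambda)\leq\Pi(G|\lambda)\leq\liminf_{j\to\infty}\Pi(G|\lambda_j)\leq c\,\Pi(G|\lambda_0).
\]
Taking the infimum over $G$, outer regularity of Borel probabilities on a metric space yields $\Pi(A|\lambda)\leq c\,\Pi(A|\lambda_0)$. This applies with $c=\kappa(\epsilon)$ to every boundary point. It applies with $c=(1-\eta)\kappa(\epsilon)$ if $d(\lambda,\Lambda_0)>\delta$, because then $d(\lambda_j,\Lambda_0)>\delta$ for large $j$. These are the only two uses of Proposition~\ref{prop:key} in the proof of Theorem~\ref{th:main}, which is otherwise unchanged.

\end{document}
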